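\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\d{\partial}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\les{\lesssim}
\def\eik{\phi_{\rm eik}}
\def\ext{V_{\rm ext}}
\def\poi{V_{\rm p}}
\def\pert{V_{\rm pert}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-classical Schr\"odinger--Poisson equations]{A short proof of the
semi-classical limit for Schr\"odinger--Poisson equations with non-decaying
doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

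\begin{abstract}
We give a short proof of a theorem of Alazard and Carles: in dimension at least
three, the Schr\"odinger--Poisson system with a non-decaying doping profile has
WKB solutions whose lifespan does not shrink with the Planck constant. Our
unknowns are the increment of the amplitude and the Laplacian of the phase. They
lie in ordinary Sobolev spaces, and their Poisson coupling is local. One energy
inequality then gives existence, uniform bounds and the semi-classical limit. We
also show that the smoothness in time asserted in the original statement
requires a further hypothesis on the external potential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge3$ and $\e\in]0,1]$. This paper deals with the system
\begin{align}
i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e&=(\ext+\poi^\e)u^\e,\qquad x\in\R^n,
\label{eq:S}\\
\Delta\poi^\e&=q\big(|u^\e|^2-c\big),\label{eq:P}\\
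u^\e_{\mid t=0}&=a_0^\e\, e^{i\Phi_0/\e},\label{eq:CI}
\end{align}
in which the Poisson potential is normalized by
\begin{equation}\label{eq:norm}
\nabla\poi^\e(t,x)\to0\ \text{ as }|x|\to\infty,\qquad \poi^\e(t,0)=0.
\end{equation}
The external potential $\ext$, the doping profile $c$ and the phase $\Phi_0$ are
real-valued, and the charge $q\in\R$ has either sign. Since $c$ need not decay,
$u^\e$ may have infinite mass, and $\nabla\poi^\e$ need not be square
integrable. T.~Alazard and R.~Carles \cite{AC} nevertheless solved
\eqref{eq:S}--\eqref{eq:norm} uniformly in $\e$, in the spaces of Zhidkov
\cite{Zhidkov,Gallo04}. Our purpose is to give a simpler proof of their result.

\begin{notation}
For $s>n/2$, the Zhidkov space $X^s$ is defined by the norm
\[
\|f\|_{X^s}=\|f\|_{L^\infty}+\|\nabla f\|_{H^{s-1}}.
\]
The spaces $H^\infty=\bigcap H^s$ and $X^\infty=\bigcap X^s$ carry their
Fr\'echet topologies. Note that $X^\infty\cap L^2=H^\infty$. We abbreviate
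$L^\infty([0,T];Y)$ to $L^\infty_TY$. Constants implied by $\les$ may depend on
the data and on Sobolev indices, but not on $\e$.
\end{notation}

\begin{hyp}\label{hyp:lin}\leavevmode
\begin{itemize}
\item \emph{External potential:} $\ext=E(t)\cdot x+\pert(t,x)$, where $E$ and
$\pert$ are smooth and $\nabla\pert\in C(\R;H^\infty)$.
\item \emph{Doping profile:} $c\in X^\infty$.
\item \emph{Initial amplitude:} $a_0^\e=a_0+r^\e$, where $a_0\in X^\infty$,
$|a_0|^2-c\in L^2$, and the bounded\footnote{Boundedness for $\e$ away from $0$
is tacit in \cite{AC}.} family $(r^\e)_{0<\e\le1}$ of $H^\infty$ tends to $0$ in
$H^\infty$ as $\e\to0$.
\item \emph{Initial phase:} $\Phi_0=\alpha_0\cdot x+\phi_0$, where
$\alpha_0\in\R^n$ and $\nabla\phi_0\in H^\infty$.
\end{itemize}
\end{hyp}

The linear parts of $\ext$ and $\Phi_0$ are carried by the eikonal phase
\[
\eik(t,x)=\alpha(t)\cdot x-\frac12\int_0^t|\alpha(\tau)|^2d\tau,\qquad
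\alpha(t)=\alpha_0-\int_0^tE(\tau)d\tau,
\]
which solves $\d_t\eik+\frac12|\nabla\eik|^2+E\cdot x=0$.

\begin{theorem}[{\cite[Theorem 1.3]{AC}}]\label{theo:exist}
Under Assumption~\ref{hyp:lin}, there is $T>0$ such that for every $\e\in]0,1]$,
the problem \eqref{eq:S}--\eqref{eq:norm} has a solution
\[
u^\e=a^\e e^{i(\eik+\phi^\e)/\e}\in L^\infty([0,T]\times\R^n),
\]
with $\phi^\e$ real-valued, enjoying the following properties.
\begin{enumerate}
\item[(i)] We have $a^\e,\phi^\e\in C^1([0,T];C^\infty(\R^n))$, and
\[
a^\e,\nabla\phi^\e\in C([0,T];X^\infty),\qquad |a^\e|^2-c\in C([0,T];L^2).
\]
\item[(ii)] For every $s>n/2$,
\[
\sup_{0<\e\le1}\Big(\|a^\e\|_{L^\infty_TX^s}
+\big\||a^\e|^2-c\big\|_{L^\infty_TL^2}
+\|\nabla\phi^\e\|_{L^\infty_TX^s}\Big)<\infty.
\]
\item[(iii)] If $\nabla\pert\in C^\infty(\R;H^\infty)$, then
$a^\e,\phi^\e\in C^\infty([0,T]\times\R^n)$.
\end{enumerate}
\end{theorem}

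\begin{remark}
This differs from the statement in \cite{AC} at one point: there, the conclusion
of (iii) is asserted under Assumption~\ref{hyp:lin} alone. That assertion is
false, as Proposition~\ref{prop:counter} shows. All the other conclusions are
proved here under the original assumption.
\end{remark}

Like \cite{AC}, we start from the decomposition of E.~Grenier \cite{Grenier},
with the eikonal phase split off as in \cite{Carles}. Substitution shows that
$ae^{i(\eik+\phi)/\e}$ solves \eqref{eq:S}--\eqref{eq:norm} as soon as
\begin{equation}\label{eq:G}
\left\{
\begin{aligned}
&\d_t\phi+\alpha\cdot\nabla\phi+\tfrac12|\nabla\phi|^2+\pert+\poi=0,
&&\phi_{\mid t=0}=\phi_0,\\
&\d_ta+(\alpha+\nabla\phi)\cdot\nabla a+\tfrac12a\Delta\phi=\tfrac{i\e}{2}\Delta a,
&&a_{\mid t=0}=a_0+r^\e,\\
&\Delta\poi=q(|a|^2-c),\quad\text{with \eqref{eq:norm}}.
\end{aligned}
\right.
\end{equation}
We allow $\e=0$ in this system, with $r^0=0$. In that case,
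$(|a|^2,\alpha+\nabla\phi)$ solves the pressureless Euler--Poisson equations.

\begin{theorem}[{\cite[Theorem 1.6]{AC}}]\label{theo:conv}
Under Assumption~\ref{hyp:lin}, the system \eqref{eq:G} with $\e=0$ has a
solution $(a,\phi)$ on $[0,T]$ with the properties {\rm(i)} and {\rm(iii)}. For
every $s>n/2$,
\begin{equation}\label{eq:conv}
\|a^\e-a\|_{L^\infty_TH^s}+\|\nabla(\phi^\e-\phi)\|_{L^\infty_TX^s}\to0
\quad\text{as }\e\to0.
\end{equation}
Moreover, $|u^\e|^2-|a|^2\to0$ in $L^\infty_TH^s$, and
$\e\IM(\overline{u^\e}\nabla u^\e)\to|a|^2\nabla(\eik+\phi)$ in $L^\infty_TX^s$.
\end{theorem}

The proof in \cite{AC} works with $(a,\nabla\phi)$. It cuts off both high and
low frequencies, and combines energy estimates for the derivatives with separate
bounds for $\|a\|_{L^\infty}$ and $\||a|^2-c\|_{L^2}$. A limit is extracted by
local compactness. Further arguments then identify the Poisson term, recover
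strong convergence, and show that the velocity is a gradient. For solutions of
finite mass, the method was developed by Carles and Masaki \cite{CM} and by
Masaki \cite{Ma1,Ma2}, still with the velocity as an unknown. See
\cite{Zhang} for an approach by Wigner measures, and \cite[\S3.5]{BEH} for a
recent treatment of mixed states.

We take instead as unknowns
\[
b=a-a_0,\qquad w=\Delta\phi,
\]
and we \emph{define} the velocity as $\nabla\Delta^{-1}w$. The Poisson potential
enters the equation for $w$ only through $q(|a_0+b|^2-c)$, which is a polynomial
in $b$ and $\overline b$. The pair $(b,w)$ then solves a closed equation in
$H^\infty$. The velocity is a gradient by construction, and the nonlinear
constraint $|a|^2-c\in L^2$ follows from the linear condition $b\in H^\infty$.
Thus we need no low frequency cut-off, no compactness, and no propagation of
Zhidkov norms. The whole analysis rests on the inequality \eqref{eq:key}, whose
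proof uses only Leibniz's rule, Young's inequality and integration by parts.

The ingredients of this reformulation have precedents. Gallo \cite{Gallo08}
solves nonlinear Schr\"odinger equations in the affine space $u_0+H^1$.
Differentiating the velocity to make the Poisson coupling local is usual in the
study of critical thresholds \cite{ELT}, and recovering it from $w$ imitates the
Biot--Savart law. The control of the velocity by Sobolev norms of its gradient
appears in \cite{AC,CM}, and the reconstruction of the phase by integration in
time appears in \cite{Ma2}. The Galerkin argument is classical; see
\cite{KL} and \cite[Chapter 3]{MB}. Our contribution is the observation that, in
the variables $(b,w)$, this classical argument is enough.

Section~\ref{sec:est} contains two elementary lemmas.
Theorems~\ref{theo:exist} and~\ref{theo:conv} are proved in Part~\ref{part:1}.
The rest consists of complements: Part~\ref{part:2} adapts the proof to
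quadratic potentials and phases, and Part~\ref{part:3} gives the counterexample
to smoothness in time. We do not revisit the pointwise asymptotics obtained in
\cite{AC} for integrable $c$.

\section{Estimates in Sobolev and Zhidkov spaces}\label{sec:est}

Fix an integer $\sigma>n/2$. From now on, $s$ denotes an integer $\ge\sigma$; it
suffices to prove the theorems for such $s$. We write
\[
\langle f,h\rangle_s=\RE\sum_{|\gamma|\le s}\int_{\R^n}
\d^\gamma f\,\overline{\d^\gamma h}\,dx,\qquad \|f\|_s^2=\langle f,f\rangle_s,
\]
with a sum over components for vector-valued functions. Let $\widehat f$ be the
unitary Fourier transform of $f$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The
Cauchy--Schwarz inequality gives
$\|f\|_{L^\infty}\les\|\widehat f\|_{L^1}\les\|f\|_\sigma$.

\begin{lemma}\label{lem:K}
For $f\in H^\infty$, there is a unique smooth function $Gf$ such that
$\Delta Gf=f$, $Gf(0)=0$, and $\nabla Gf\to0$ at infinity. The field
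$Kf:=\nabla Gf$ satisfies
\begin{equation}\label{eq:K}
\|Kf\|_{X^{s+1}}\les\|f\|_s.
\end{equation}
In particular, $G$ is continuous from $H^\infty$ to $C^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Since $n\ge3$, we have $|\xi|^{-1}\langle\xi\rangle^{-\sigma}\in L^2$, whence
$\||\xi|^{-1}\widehat f\|_{L^1}\les\|f\|_\sigma$. We may therefore set
\[
Gf(x)=\frac1{(2\pi)^{n/2}}\int_{\R^n}\frac{1-e^{ix\cdot\xi}}{|\xi|^2}\,
\widehat f(\xi)\,d\xi
\]
and differentiate under the integral. The Fourier transform
$-i\xi|\xi|^{-2}\widehat f$ of $Kf$ is integrable, so $Kf$ vanishes at infinity
and $\|Kf\|_{L^\infty}\les\|f\|_\sigma$. The symbol of $\nabla K$ is bounded,
which gives \eqref{eq:K}. Uniqueness follows from Liouville's theorem.
\end{proof}

\begin{lemma}\label{lem:prod}
For $f,h\in H^\infty$, $a\in X^\infty$, and a real vector field $v\in X^\infty$,
\begin{align}
\|fh\|_s&\les\|h\|_\sigma\|f\|_s+\|h\|_s\|f\|_\sigma,\label{eq:p1}\\
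\|af\|_s&\les\|a\|_{X^{s+1}}\|f\|_s,\label{eq:p2}\\
|\langle v\cdot\nabla f,f\rangle_s|&\les
\big(\|\nabla v\|_\sigma\|f\|_s+\|\nabla v\|_s\|f\|_\sigma\big)\|f\|_s.
\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
If $|\beta|+|\beta'|\le s$, then
$|(\xi-\eta)^\beta\eta^{\beta'}|\le\langle\xi-\eta\rangle^s+\langle\eta\rangle^s$.
Plancherel's theorem and Young's inequality $L^1*L^2\subset L^2$ thus yield
\begin{equation}\label{eq:p0}
\|\d^\beta h\,\d^{\beta'}f\|_{L^2}\les\|h\|_\sigma\|f\|_s+\|h\|_s\|f\|_\sigma.
\end{equation}
Leibniz's rule gives \eqref{eq:p1}. For $|\gamma|\le s$, it also shows that
\[
\d^\gamma(af)-a\,\d^\gamma f\qquad\text{and}\qquad
\d^\gamma(v\cdot\nabla f)-v\cdot\nabla\d^\gamma f
\]
are sums of terms as in \eqref{eq:p0}, where $h$ is a component of $\nabla a$,
respectively of $\nabla v$. It remains to note that
$\|a\,\d^\gamma f\|_{L^2}\le\|a\|_{L^\infty}\|f\|_s$, and that
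\[
\Big|\RE\int(v\cdot\nabla\d^\gamma f)\,\overline{\d^\gamma f}\Big|
=\frac12\Big|\int(\Div v)|\d^\gamma f|^2\Big|
\les\|\nabla v\|_\sigma\|f\|_s^2.\qedhere
\]
\end{proof}

Applying \eqref{eq:p2} to the gradient of a product, we see that multiplication
is continuous on $X^\infty$.

\part{Linear eikonal phase}\label{part:1}

\section{Proof of Theorem~\ref{theo:exist}}\label{sec:proof}

If $v$ is a gradient field and $w=\Div v$, then $\Delta v=\nabla w$, so
\begin{equation}\label{eq:bochner}
\Delta\big(\alpha\cdot v+\tfrac12|v|^2\big)=(\alpha+v)\cdot\nabla w+\nabla v:\nabla v,
\end{equation}
where $A:B=\sum_{j,k}A_{jk}B_{jk}$. Taking the Laplacian of the first equation
of \eqref{eq:G} therefore leads to the following system for $U=(b,w)$, with $b$
complex-valued and $w$ real-valued:
\begin{equation}\label{eq:U}
\left\{
\begin{aligned}
\d_tb&=-(\alpha+Kw)\cdot\nabla(a_0+b)-\tfrac12w(a_0+b)+\tfrac{i\e}2\Delta(a_0+b),\\
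\d_tw&=-(\alpha+Kw)\cdot\nabla w-\nabla Kw:\nabla Kw-\Delta\pert
-q\big(|a_0+b|^2-c\big).
\end{aligned}
\right.
\end{equation}
We write it as $\d_tU=N^\e(t,U)$, and prescribe the initial value
$U_0^\e=(r^\e,\Delta\phi_0)$.

\begin{proposition}\label{prop:U}
There is $T\in]0,1]$ such that for every $\e\in[0,1]$, this Cauchy problem has a
unique solution $U^\e\in C^1([0,T];H^\infty)$. For every $s$, the family
$(U^\e)_{0\le\e\le1}$ is bounded in $L^\infty_TH^s$.
\end{proposition}

\subsection{The energy inequality}

\begin{lemma}\label{lem:key}
The map $N^\e$ is continuous from $[0,1]\times H^\infty$ to $H^\infty$.
Uniformly in $t,\e\in[0,1]$, we have $\|N^\e(t,0)\|_s\les1$ and, with $Z=U-U'$,
\begin{align}
\|N^\e(t,U)-N^\e(t,U')\|_s
&\les\big(1+\|U\|_{s+1}+\|U'\|_{s+1}\big)\|Z\|_{s+2},\label{eq:lip}\\
\big|\langle N^\e(t,U)-N^\e(t,U'),Z\rangle_s\big|
&\les\big(1+\|U\|_\sigma+\|U'\|_{s+1}\big)\|Z\|_s^2.\label{eq:key}
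\end{align}
\end{lemma}

\begin{proof}
Sort the terms by degree: $N^\e(t,U)=F+LU+Q(U,U)$, where
\begin{align*}
F&=\big(\tfrac{i\e}2\Delta a_0-\alpha\cdot\nabla a_0,\
-\Delta\pert-q(|a_0|^2-c)\big),\\
LU&=\big(\tfrac{i\e}2\Delta b,0\big)-\alpha\cdot\nabla U
-\big(Kw\cdot\nabla a_0+\tfrac12a_0w,\ 2q\RE(\overline{a_0}\,b)\big),\\
Q(U,U')&=-Kw\cdot\nabla U'
-\big(\tfrac12wb',\ \nabla Kw:\nabla Kw'+q\RE(\overline b\,b')\big).
\end{align*}
By Assumption~\ref{hyp:lin}, $F$ is bounded in $C([0,1];H^\infty)$. The first
two terms of $L$ are skew-symmetric for $\langle\cdot,\cdot\rangle_s$. The third
is bounded on $H^s$ by \eqref{eq:K} and \eqref{eq:p2}, since
$a_0\in X^\infty$. Hence
\[
\|LU\|_s\les\|U\|_{s+2},\qquad|\langle LU,U\rangle_s|\les\|U\|_s^2.
\]
From \eqref{eq:K} and Lemma~\ref{lem:prod}, we also get
\begin{align*}
\|Q(U,U')\|_s&\les\|U\|_s\|U'\|_{s+1},\\
|\langle Q(U,U'),U'\rangle_s|
&\les\big(\|U\|_\sigma\|U'\|_s+\|U\|_s\|U'\|_\sigma\big)\|U'\|_s.
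\end{align*}
Now
\[
N^\e(t,U)-N^\e(t,U')=LZ+Q(Z,Z)+Q(U',Z)+Q(Z,U').
\]
This gives \eqref{eq:lip}, and continuity follows. The scalar products of the
four terms with $Z$ are bounded, up to a constant, by $\|Z\|_s^2$ times $1$,
$\|Z\|_\sigma$, $\|U'\|_s$ and $\|U'\|_{s+1}$ respectively. This proves
\eqref{eq:key}.
\end{proof}

Suppose that $U,U'\in C^1([0,T];H^\infty)$, with $T\le1$, solve \eqref{eq:U} up
to errors $S$ and $S'$; that is, $\d_tU=N^\e(t,U)+S$ and
$\d_tU'=N^\e(t,U')+S'$. By \eqref{eq:key},
$\frac d{dt}\|Z\|_s^2\le C\|Z\|_s^2+\|S-S'\|_s^2$. Gronwall's lemma gives
\begin{equation}\label{eq:stab}
\|U-U'\|_{L^\infty_TH^s}\le C\big(\|U(0)-U'(0)\|_s+\|S-S'\|_{L^\infty_TH^s}\big),
\end{equation}
where $C$ depends only on $s$, the data, and a bound for $U$ and $U'$ in
$L^\infty_TH^{s+1}$. In particular, uniqueness holds in
Proposition~\ref{prop:U}.

\subsection{Truncated equations and uniform bounds}
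For $k\ge1$, let $P_k$ be the Fourier projector onto $\{|\xi|\le k\}$. It is
orthogonal in every $H^s$ and preserves real-valued functions. All Sobolev norms
are equivalent on $P_kL^2$, so by \eqref{eq:lip}, the Cauchy--Lipschitz theorem
applies in this space to
\[
\d_tU_k=P_kN^\e(t,U_k),\qquad U_k(0)=P_kU_0^\e.
\]
The solution continues within $[0,1]$ as long as it stays bounded. Set
$y_s=1+\|U_k\|_s^2$. Using $P_kU_k=U_k$, and \eqref{eq:key} with $U'=0$, we find
\begin{equation}\label{eq:y}
\dot y_s=2\langle N^\e(t,U_k),U_k\rangle_s\le C_s\,y_\sigma^{1/2}\,y_s,
\end{equation}
with $C_s$ independent of $k$ and $\e$. Choose $R>0$ with
$1+\|U_0^\e\|_\sigma^2\le R^2$ for all $\e$, and let
$T=\min\{1,(C_\sigma R)^{-1}\}$. For $s=\sigma$, \eqref{eq:y} reads
$\frac{d}{dt}y_\sigma^{-1/2}\ge-C_\sigma/2$. Therefore $U_k$ exists on $[0,T]$,
and $y_\sigma^{1/2}\le2R$ there. Inserting this bound into \eqref{eq:y}, we
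obtain, for every $s$ and with the same $T$,
\begin{equation}\label{eq:bound}
\|U_k(t)\|_s^2\le e^{2RC_s}\big(1+\|U_0^\e\|_s^2\big)\les1,\qquad0\le t\le T.
\end{equation}

\subsection{Passing to the limit}
The function $U_k$ solves \eqref{eq:U} up to the error
$S_k=(P_k-I)N^\e(t,U_k)$. Since $\|(I-P_k)f\|_s\les k^{-1}\|f\|_{s+1}$, it
follows from \eqref{eq:lip} and \eqref{eq:bound} that
\[
\|S_k\|_{L^\infty_TH^s}+\|U_k(0)-U_0^\e\|_s\les k^{-1}.
\]
By \eqref{eq:stab}, $(U_k)$ is a Cauchy sequence in $C([0,T];H^s)$ for every
$s$. Its limit $U^\e$ satisfies \eqref{eq:bound} and, by \eqref{eq:lip},
\[
U^\e(t)=U_0^\e+\int_0^tN^\e(\tau,U^\e(\tau))\,d\tau.
\]
Proposition~\ref{prop:U} is proved.

\subsection{Back to the amplitude and the phase}\label{sec:back}
Fix $\e\in[0,1]$ and write $U^\e=(b,w)$. Set $a=a_0+b$ and $v=Kw$. By
Section~\ref{sec:est}, $a$ and $v$ are bounded in $C([0,T];X^\infty)$, and
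\[
|a|^2-c=(|a_0|^2-c)+2\RE(\overline{a_0}\,b)+|b|^2
\]
is bounded in $C([0,T];H^\infty)$, uniformly in $\e$. Define
$\poi=qG(|a|^2-c)$, which satisfies \eqref{eq:norm}, and
\begin{equation}\label{eq:phi}
\phi(t)=\phi_0-\int_0^t\big(\alpha\cdot v+\tfrac12|v|^2+\pert+\poi\big)\,d\tau.
\end{equation}
Then $a,\phi\in C^1([0,T];C^\infty(\R^n))$. By \eqref{eq:bochner} and the second
equation of \eqref{eq:U}, we have $\Delta\phi=w$. Moreover,
\begin{equation}\label{eq:gradphi}
\nabla\phi(t)=\nabla\phi_0-\int_0^t\big((\alpha+v)\cdot\nabla v+\nabla\pert\big)d\tau
-qK\int_0^t(|a|^2-c)\,d\tau
\end{equation}
belongs to $H^\infty+KH^\infty$, so it vanishes at infinity. Uniqueness in
Lemma~\ref{lem:K} gives $\nabla\phi=Kw=v$. Hence \eqref{eq:phi} and the first
equation of \eqref{eq:U} say that $(a,\phi)$ solves \eqref{eq:G}. This yields
the solution $u^\e$, together with (i) and (ii).

If $\nabla\pert\in C^\infty(\R;H^\infty)$, then $F$ and $L$ are smooth in $t$.
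Thus $U^\e\in C^m([0,T];H^\infty)$ implies
$\d_tU^\e\in C^m([0,T];H^\infty)$, and $U^\e\in C^\infty([0,T];H^\infty)$ by
induction. It follows that $a$, $v$, $\poi$, and then $\phi$, are smooth in
$(t,x)$. This proves (iii), and Theorem~\ref{theo:exist}.\qed

\begin{remark}
As in \cite{AC}, the solution of \eqref{eq:G} is unique in the class (i).
Indeed, any such solution has $\d_ta\in C([0,T];H^\infty)$, so
$a-a_0\in C^1([0,T];H^\infty)$. It also satisfies \eqref{eq:gradphi} with
$v=\nabla\phi$, so $\nabla\phi=K\Delta\phi$. Therefore $(a-a_0,\Delta\phi)$
solves \eqref{eq:U}, and equals $U^\e$.
\end{remark}

\section{The limit $\e\to0$: proof of Theorem~\ref{theo:conv}}\label{sec:conv}

The pair $(a,\phi)$ is the one built from $U^0$ in Section~\ref{sec:back}. Now
$U^0$ solves $\d_tU=N^\e(t,U)$ up to the error $(-\frac{i\e}2\Delta a,0)$, and
$\Delta a\in C([0,T];H^\infty)$. Hence \eqref{eq:K} and \eqref{eq:stab} give
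\[
\|a^\e-a\|_{L^\infty_TH^s}+\|\nabla(\phi^\e-\phi)\|_{L^\infty_TX^{s+1}}
\les\|U^\e-U^0\|_{L^\infty_TH^s}\les\e+\|r^\e\|_s.
\]
This implies \eqref{eq:conv}. The convergence of the densities follows from the
identities
\begin{align*}
|u^\e|^2-|a|^2&=\RE\big((a^\e-a)\overline{(a^\e+a)}\big),\\
\e\IM(\overline{u^\e}\nabla u^\e)
&=|a^\e|^2(\alpha+\nabla\phi^\e)+\e\IM(\overline{a^\e}\nabla a^\e),
\end{align*}
by \eqref{eq:p2} and the continuity of multiplication on $X^\infty$.\qed

\part{Quadratic eikonal phase}\label{part:2}

\section{Quadratic potentials and initial phases}\label{sec:quad}

\begin{hyp}\label{hyp:quad}
In Assumption~\ref{hyp:lin}, replace $E(t)\cdot x$ and $\alpha_0\cdot x$ by real
polynomials $V_{\rm quad}(t,x)$ and $\phi_{\rm quad}(x)$ of degree at most two
in $x$, with smooth coefficients. Assume in addition that $c-1\in H^\infty$.
\end{hyp}

We borrow from \cite[Section 5]{AC} the ``ghost potential''
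$V_{\rm g}=\frac q{2n}(e^{-2g(t)}-1)|x|^2$ and the associated eikonal equation:
\[
\d_t\eik+\tfrac12|\nabla\eik|^2+V_{\rm quad}+V_{\rm g}=0,\qquad
\dot g=\tfrac12\Delta\eik,
\]
with $(\eik,g)_{\mid t=0}=(\phi_{\rm quad},0)$. For $\eik$ a polynomial of degree
at most two, this is an ordinary differential equation in finite dimension. It
has a smooth solution on some interval $[0,T^*]$, with $T^*\le1$.

\begin{theorem}[{cf.\ \cite[Theorems 6.1 and 6.3]{AC}}]\label{theo:quad}
Under Assumption~\ref{hyp:quad}, there is $T>0$ such that for every
$\e\in]0,1]$, \eqref{eq:S}--\eqref{eq:CI} has a solution
$u^\e=a^\e e^{i(\eik+\phi^\e)/\e}$ on $[0,T]$, with $\poi^\e-V_{\rm g}$
normalized as in \eqref{eq:norm}. Properties {\rm(i)} and {\rm(ii)} hold with
$e^{2g}|a^\e|^2-1$ in place of $|a^\e|^2-c$. The system \eqref{eq:G2} below has a
solution $(a,\phi)$ in the same class for $\e=0$, and \eqref{eq:conv} holds.
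Finally, $|u^\e|^2-|a|^2\to0$ in $L^\infty_TH^s$, and the momentum density of
$u^\e e^{-i\eik/\e}$ tends to $|a|^2\nabla\phi$ in $L^\infty_TX^s$, for every $s$.
\end{theorem}

\begin{remark}
We do not need the condition $c-1\in L^1$ of \cite{AC}. When it holds, the
normalization of $\poi^\e$ used there differs from ours by a constant, which
only adds a fixed multiple of $t$ to the phases. We claim no smoothness in time
beyond (i); the counterexample of Section~\ref{sec:counter} also satisfies
Assumption~\ref{hyp:quad}.
\end{remark}

\begin{proof}
The system \eqref{eq:G} is replaced by
\begin{equation}\label{eq:G2}
\left\{
\begin{aligned}
&(\d_t+\nabla\eik\cdot\nabla)\phi+\tfrac12|\nabla\phi|^2+\pert+V=0,\\
&(\d_t+\nabla\eik\cdot\nabla+\dot g)a+\nabla\phi\cdot\nabla a
+\tfrac12a\Delta\phi=\tfrac{i\e}2\Delta a,\\
&V=\poi-V_{\rm g}=qG\big(|a|^2-e^{-2g}-(c-1)\big),
\end{aligned}
\right.
\end{equation}
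with the same initial data. The flow of $\nabla\eik$ is affine:
$x(t,y)=B(t)y+z(t)$, with $B(t)$ invertible. Put $\Theta_tf=f(x(t,\cdot))$. This
change of variables turns $\d_t+\nabla\eik\cdot\nabla$ into $\d_t$, $\nabla$
into $D={}^{t}B^{-1}\nabla$, and $K$ into $K_t=\Theta_tK\Theta_t^{-1}$.

The operators $\Theta_t^{\pm1}$ are uniformly bounded on each $H^s$ and $X^s$,
so $K_t$ satisfies \eqref{eq:K} uniformly in $t$. They are strongly continuous
in $t$ on $H^\infty$. The same holds on $X^\infty$, because every
$f\in X^\infty$ has a limit at infinity: the function $f-\sum_j\d_jG\d_jf$ is
bounded and harmonic, hence constant.

Let $A(t)=\nabla^2\eik$. For $b=e^g\Theta_ta-a_0$ and $w=\Theta_t\Delta\phi$, we
are led to the system
\begin{align*}
\d_tb&=-v\cdot D(a_0+b)-\tfrac12w(a_0+b)+\tfrac{i\e}2D\cdot D(a_0+b),\\
\d_tw&=-v\cdot Dw-Dv:Dv-2A:Dv-qe^{-2g}\big(|a_0+b|^2-1\big)\\
&\quad+\Theta_t\big(q(c-1)-\Delta\pert\big),
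\end{align*}
where $v=K_tw$. The proof of Lemma~\ref{lem:key} applies to it on $[0,T^*]$.
Indeed, the constant term lies in $C([0,T^*];H^\infty)$, the operator $iD\cdot D$
is skew-symmetric, and the new linear term $A:DK_tw$ is bounded on $H^s$. For
the transport term, \eqref{eq:p3} is used with the field $B^{-1}v$.
Proposition~\ref{prop:U} and \eqref{eq:stab} relied only on that lemma, so they
hold here too.

Given the solution $(b,w)$, set $a=e^{-g}\Theta_t^{-1}(a_0+b)$, define $V$ as in
\eqref{eq:G2}, and define $\phi$ by
\[
\Theta_t\phi(t)=\phi_0-\int_0^t\big(\tfrac12|v|^2+\Theta_\tau(\pert+V)\big)d\tau.
\]
The gradient of the integrand belongs to $C([0,T];X^\infty)$ and vanishes at
infinity, so the same is true of $\nabla\phi$. Thus
$\Theta_t\nabla\phi=K_tw'$, where $w'=\Theta_t\Delta\phi$. Take the Laplacian of
the transport equation satisfied by $\phi$, and compare with the equation for
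$w$. We get
\[
\d_t(w'-w)=-2A:DK_t(w'-w),\qquad(w'-w)_{\mid t=0}=0.
\]
Since $DK_t$ is bounded on $L^2$, Gronwall's lemma gives $w'=w$. Hence
$\Theta_t\nabla\phi=v$, and $(a,\phi)$ solves \eqref{eq:G2}. The bounds and the
limits follow as in Sections~\ref{sec:back} and~\ref{sec:conv}, after applying
$\Theta_t^{-1}$.
\end{proof}

\part{Regularity in time}\label{part:3}

\section{A counterexample}\label{sec:counter}

Assumption~\ref{hyp:lin} allows $\pert$ to oscillate in time faster and faster
as $|x|\to\infty$. The Poisson equation transmits these oscillations to the
origin.

\begin{proposition}\label{prop:counter}
Let $q\ne0$, $c=1+e^{-|x|^2}$, $a_0^\e=\sqrt c$ and $\Phi_0=0$. There is a real
function $W\in C^\infty(\R\times\R^n)\cap C(\R;H^\infty)$ with the following
property. If $\ext=W$, then for any $\e\in]0,1]$ and $T>0$, no solution
$u=ae^{i\phi/\e}$ of \eqref{eq:S}--\eqref{eq:norm} satisfying {\rm(i)} belongs to
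$C^\infty([0,T]\times\R^n)$.
\end{proposition}

\begin{proof}
Consider the continuous linear forms on $H^\infty$
\[
\ell(f)=-\d_1Gf(0),\qquad\lambda(\chi)=\ell\big(\Div(c\nabla\chi)\big).
\]
For $f\in C_0^\infty$, the Newtonian potential gives $\ell(f)=\int\Gamma f$,
where $\Gamma=\kappa x_1|x|^{-n}$ and $\kappa>0$. Away from the origin, $\Gamma$
is harmonic and homogeneous of degree $1-n$. So, for
$\chi\in C_0^\infty(\R^n\setminus\{0\})$,
\[
\lambda(\chi)=\int\chi\,\nabla c\cdot\nabla\Gamma
=2(n-1)\int e^{-|x|^2}\,\Gamma\chi.
\]
Take a non-zero smooth $\chi\ge0$ supported in the unit ball. For $j\ge1$, set
$\chi_j=2^{-j}\chi(\cdot-3je_1)$ and $t_j=\lambda(\chi_j)/j$, so that $t_j>0$ and
$t_j\to0$. Define
\[
W(t,x)=\sum_{j\ge1}\sin^2(t/t_j)\,\chi_j(x).
\]
The sum is locally finite in $x$, and converges in every $H^s$ uniformly in $t$.
Hence $W$ has the stated regularity. Furthermore,
\begin{equation}\label{eq:bad}
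W(0)=0,\qquad\lambda(W(t_j))\ge j\,t_j\sin^21.
\end{equation}

Suppose that $u$ is a smooth solution satisfying (i), and let $\rho=|u|^2$. By
Lemma~\ref{lem:K}, $\poi=qG(\rho-c)$, so
$\nabla(W+\poi)\in C([0,T];X^\infty)$. Let $\mathcal B$ be the linear span of
the products $\d_x^\beta u\,\d_x^\gamma\overline u$. The exponentials cancel in
these products, so $\mathcal B\subset C([0,T];X^\infty)$. When the time
derivative of such a product is computed from \eqref{eq:S}, the
undifferentiated potential cancels too. What remains are elements of
$\mathcal B$, possibly multiplied by space derivatives of $W+\poi$ of positive
order. Therefore $\mathcal B\subset C^1([0,T];X^\infty)$.

For $\rho$ and $J=\e\IM(\overline u\nabla u)$, this computation reads
\[
\d_t\rho=-\Div J,\qquad\d_tJ=-\rho\nabla(W+\poi)+S,
\]
where the components of $S$ lie in $\mathcal B$. Consequently,
$\rho-c\in C^2([0,T];H^\infty)$, $\nabla\poi\in C^2([0,T];X^\infty)$, and
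\[
\d_t^2\rho=\Div(c\nabla W)+\Div\big((\rho-c)\nabla W\big)+\Div(\rho\nabla\poi-S).
\]
The second term is $O(t)$ in every $H^s$, because $\rho(0)=c$. The third belongs
to $C^1([0,T];H^\infty)$. The function
$h(t)=\ell(\rho(t)-c)=-q^{-1}\d_1\poi(t,0)$ thus satisfies
\[
h''(t)-h''(0)=\lambda(W(t))+O(t).
\]
On the other hand, $u$ is smooth and $u(0,0)\ne0$. Dividing \eqref{eq:S} by $u$
shows that $\poi$ is smooth near $(0,0)$, up to $t=0$. So $h$ is smooth near
$t=0$, and $\lambda(W(t))=O(t)$. This contradicts \eqref{eq:bad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T.~Alazard and R.~Carles, \emph{Semi-classical limit of
Schr\"odinger--Poisson equations in space dimension $n\ge3$}, J. Differential
Equations \textbf{233} (2007), 241--275. Numbering as in arXiv:math/0610182.

\bibitem{BEH} A.~Baradat, L.~Ertzbischoff and D.~Han-Kwan, \emph{Multiphasic
formulation of Vlasov equations and applications}, arXiv:2609.12659 (2026).

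\bibitem{Carles} R.~Carles, \emph{WKB analysis for nonlinear Schr\"odinger
equations with potential}, Comm. Math. Phys. \textbf{269} (2007), 195--221.

\bibitem{CM} R.~Carles and S.~Masaki, \emph{Semiclassical analysis for Hartree
equation}, arXiv:0712.1679 (2007).

\bibitem{ELT} S.~Engelberg, H.~Liu and E.~Tadmor, \emph{Critical thresholds in
Euler--Poisson equations}, Indiana Univ. Math. J. \textbf{50} (2001), 109--157.

\bibitem{Gallo04} C.~Gallo, \emph{Schr\"odinger group on Zhidkov spaces}, Adv.
Differential Equations \textbf{9} (2004), 509--538.

\bibitem{Gallo08} C.~Gallo, \emph{The Cauchy problem for defocusing nonlinear
Schr\"odinger equations with non-vanishing initial data at infinity}, Comm.
Partial Differential Equations \textbf{33} (2008), 729--771.

\bibitem{Grenier} E.~Grenier, \emph{Semiclassical limit of the nonlinear
Schr\"odinger equation in small time}, Proc. Amer. Math. Soc. \textbf{126}
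(1998), 523--530.

\bibitem{KL} T.~Kato and C.~Y.~Lai, \emph{Nonlinear evolution equations and the
Euler flow}, J. Funct. Anal. \textbf{56} (1984), 15--28.

\bibitem{MB} A.~Majda and A.~Bertozzi, \emph{Vorticity and incompressible flow},
Cambridge University Press, 2002.

\bibitem{Ma1} S.~Masaki, \emph{Large time WKB approximation for
multi-dimensional semiclassical Schr\"odinger--Poisson system}, arXiv:0906.2296
(2009).

\bibitem{Ma2} S.~Masaki, \emph{Local existence and WKB approximation of
solutions to Schr\"odinger--Poisson system in the two-dimensional whole space},
arXiv:0912.1388 (2009).

\bibitem{Zhang} P.~Zhang, \emph{Wigner measure and the semiclassical limit of
Schr\"odinger--Poisson equations}, SIAM J. Math. Anal. \textbf{34} (2002),
700--718.

\bibitem{Zhidkov} P.~E.~Zhidkov, \emph{Korteweg--de Vries and nonlinear
Schr\"odinger equations: qualitative theory}, Lecture Notes in Math. 1756,
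Springer, 2001.

\end{thebibliography}

\end{document}
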